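\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\HH}{\mathrm H}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\PH}{\mathrm{PH}}
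\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\inn}{in}

\title{Universality of intersection cohomology for Quot schemes on surfaces and commuting varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cohomology of a Quot scheme of points on a smooth surface is given by a Göttsche-type formula. We prove that its intersection cohomology is, by contrast, universal. Up to a Tate twist, every simple Hodge structure of a smooth projective variety over $\Qbar$ occurs in $\IH^*(\Quot^n(\cE))$ for all large $n$, on every smooth surface and for every locally free sheaf $\cE$ of rank at least two. The same holds for the variety of pairs of commuting $n\times n$ matrices, for its nilpotent, symplectic and orthogonal versions, and for the moment map fibres $\sum_i[X_i,Y_i]=0$. Consequently, for large $n$, every resolution of any of these varieties has odd cohomology, and none has an affine paving.
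\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Quot schemes and commuting matrices}
Let $S$ be a smooth connected quasiprojective complex surface, and let $\cE$ be a locally free sheaf of rank $r$ on it. The scheme $\Quot^n(\cE)$ of length $n$ quotients of $\cE$ is irreducible. So is the punctual Quot scheme $\Quot^0_{n,r}$ of quotients supported at a given point \cite{EL}. For $r=1$, the scheme $\Quot^n(\cE)$ is the smooth Hilbert scheme. For $r,n\geq2$ it is singular, and its singularities are modelled on the \emph{commuting variety}
\[
C_n=\{(X,Y)\in\mathfrak{gl}_n\times\mathfrak{gl}_n\mid XY=YX\}.
\]

The ordinary cohomology of these spaces is very simple. The variety $C_n$ has polynomial point count \cite{FF}, and its equivariant Borel--Moore homology is pure and of Tate type \cite{Dav2}. Mozgovoy computed the motivic class of $\Quot^n(\cE)$ and asked whether its cohomology is pure \cite{Moz}. Jindal, Kaushik, Monavari, Ricolfi and Schlegel Mejia \cite{JKMRS} answered this by extending the theorem of Göttsche--Soergel \cite{GS} to all ranks:
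\begin{equation}\label{eq:GS}
\bigoplus_{n\geq0}\HH^*(\Quot^n(\cE))\simeq
\Sym\Big(\bigoplus_{m\geq1}\HH^*(S)\otimes\HH^*(\PP^{r-1})\otimes\mathbb L^{(m-1)r}\Big),
\qquad \mathbb L=\Q(-1)[-2].
\end{equation}

For a singular projective variety, it is intersection cohomology that satisfies Poincaré duality and hard Lefschetz, and that appears in every resolution. One would therefore like a formula such as \eqref{eq:GS} for $\IH^*(\Quot^n(\cE))$. One would also like a resolution of $C_n$ built from flag varieties, in the manner of the Springer resolution. We show that neither exists.

\subsection{The intersection cohomology of Quot schemes}
Let $H$ be a simple polarizable rational Hodge structure. We say that $H$ \emph{occurs} in a mixed Hodge structure $A$ if some Tate twist of $H$ is a subquotient of $A$. We call $H$ \emph{arithmetic} if it occurs in the cohomology of a smooth projective variety defined over $\Qbar\subset\C$.

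\begin{thm}[Section \ref{sec:proofA}]\label{thm:A}
Let $H$ be an arithmetic Hodge structure. There is an integer $n_0(H)$ with the following property. For every $n\geq n_0(H)$, every $S$, and every $\cE$ of rank $r\geq2$, the structure $H$ occurs in
\[
\IH^*(\Quot^n(\cE))\qquad\text{and in}\qquad \IH^*(\Quot^0_{n,r}).
\]
\end{thm}

For projective $S$, and in the punctual case, these groups are pure, so a twist of $H$ is a direct summand. Only arithmetic structures can occur for a variety defined over $\Qbar$, so we obtain a complete list.

\begin{cor}\label{cor:B}
A simple Hodge structure occurs in $\IH^*(\Quot^n(\cO_{\PP^2}^{\oplus2}))$ for some $n$ if and only if it is arithmetic.
\end{cor}

These rational varieties carry torus actions with finitely many fixed points, and by \eqref{eq:GS} their cohomology is pure and of Tate type. Yet their intersection cohomology has odd classes, and classes of type $(p,q)$ with $p-q$ arbitrarily large. The bound $r\geq 2$ is optimal for $\Quot^n(\cE)$, because $\Hilb^n(\PP^2)$ is smooth with Tate cohomology.

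Theorem \ref{thm:A} belongs to the family of universality theorems that begins with Mnëv \cite{Mn} and includes \cite{BB,Vak,LV}. For Hilbert schemes of points in high dimension, Jelisiejew proved Murphy's law up to retraction \cite{Jel}, and Farkas--Pandharipande--Sammartano found irrational components \cite{FPS}. Closest to our setting, Schmiermann \cite{Sch} described the torus-fixed loci of Quot schemes of $\A^d$ as incidence schemes. He showed that they satisfy Murphy's law for $d\geq4$ and $r\geq3$, and that they are smooth for $d\leq2$ or $r\leq2$. Theorem \ref{thm:A} applies already when $d=r=2$.

\subsection{Commuting varieties and moment maps}
The varieties in the next statement are irreducible cones \cite{MT,Bar,Ric,CB}. Their intersection cohomology is pure, and equals the stalk of the intersection complex at the origin.

\begin{thm}[Sections \ref{sec:comm} and \ref{sec:cones}]\label{thm:C}
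Let $H$ be arithmetic and let $n\geq n_0(H)$. Then a Tate twist of $H$ is a direct summand of the intersection cohomology of each of the following:
\begin{enumerate}
\item the commuting variety $C_n$;
\item the variety $C_n^{\mathrm{nil}}$ of commuting pairs of nilpotent matrices;
\item the commuting varieties of $\mathfrak{sp}_{2n}$, $\mathfrak{so}_{2n}$ and $\mathfrak{so}_{2n+1}$;
\item the variety $\{\sum_{i=1}^g[X_i,Y_i]=0\}\subset\mathfrak{gl}_n^{2g}$, for any $g\geq1$.
\end{enumerate}
\end{thm}

By (4), Davison's theorem that preprojective stacks have Borel--Moore homology of Tate type \cite{Dav2} has no analogue in intersection cohomology.

\subsection{Resolutions and categorification}
In \cite[\S1.2]{JKMRS} it is suggested that the derived category of $\Quot^n(\cE)$ may have a semiorthogonal decomposition into derived categories of products of Hilbert schemes, possibly after derived enhancement. For the classical schemes this is prevented by the singularities (Remark \ref{rem:sod}). Passing to a resolution does not repair it.

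\begin{cor}[Section \ref{sec:res}]\label{cor:D}
For all sufficiently large $n$, the following hold.
\begin{enumerate}
\item Let $X$ be one of the varieties in Theorems \ref{thm:A} and \ref{thm:C}, and let $\widetilde X\to X$ be proper and surjective with $\widetilde X$ smooth. Then $\widetilde X$ has nonzero odd cohomology, and has no affine paving.
\item Let $S$ be projective with $p_g=q=0$, and let $r\geq2$. If a smooth projective variety surjects onto $\Quot^n(\cE)$, its derived category has no semiorthogonal decomposition into derived categories of products of Hilbert schemes of points of $S$.
\end{enumerate}
\end{cor}

We make no claim about derived enhancements, or about the punctual Hilbert scheme $\Quot^0_{n,1}$. The value of $n_0(H)$ given by our proof is very large, and we do not know the first $n$ for which $\IH^*(C_n)$ is not of Tate type.

\subsection{Strategy of the proof of Theorem \ref{thm:A}}
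We never compute an intersection complex. The proof is a chain of four reductions.

First, hyperbolic localization places the pure part of the compactly supported cohomology of every Gröbner stratum inside intersection cohomology (Proposition \ref{prop:attr}).

Second, in rank two a Gröbner stratum parametrises triples $(I,J,\xi)$, where $I,J\subset R=\C[x,y]$ are ideals and $\xi\in\Hom(J,R/I)$. Serre duality and dimensional reduction replace $\xi$ by a map $R/I\to R/J$. Surjectivity of this map is an open condition which forces the closed condition $I\subset J$ (Proposition \ref{prop:nested}).

Third, nested ideals with prescribed initial ideals can encode the first syzygy of any finite-dimensional $\Z^3$-graded module over $\C[x,y,z]$. The monomial order supplies the third variable (Section \ref{sec:nested}).

Fourth, such modules encode arbitrary varieties (Theorem \ref{thm:modules}). We draw a configuration of points and lines on the two faces of a perforated sheet, with one hole for each incidence. A deformation of the resulting module may have monodromy around the holes, and monodromy would destroy the incidences. The module is designed so that, to first order, the monodromy is a linear relation among the differentials of the incidence equations. It therefore vanishes when those equations are transverse.

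\subsection*{Conventions}
A variety is a reduced quasiprojective scheme over $\C$, and all parameter spaces carry their reduced structure. Cohomology has rational coefficients. For irreducible $X$, we normalise $\IC_X$ to be $\Q$ in degree $0$ on the smooth locus. It is then a pure complex of weight $0$, and $\IH^k(X)=\HH^k(X,\IC_X)$. We write $\Quot_{n,r}=\Quot^n(\cO_{\A^2}^{\oplus r})$.

\section{Weights and torus actions}

We use Saito's theory of mixed Hodge modules \cite{Sai}. The functors $f^*$ and $f_!$ preserve upper bounds on weights, and $f_*$ and $f^!$ preserve lower bounds. Upper bounds can be checked on stalks. A pure complex is a direct sum of shifted simple objects. We also use that a polarizable Hodge structure is isomorphic to a Tate twist of its dual.

\subsection{The pure part}
For a variety $Y$, put
\[
\PH^k(Y)=\Gr^W_k\HH^k_c(Y).
\]
The following lemma is well known; compare \cite{Web}.

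\begin{lemma}\label{lem:pure}
\leavevmode
\begin{enumerate}
\item If $U\subset Y$ is open, then $\PH^k(U)\to\PH^k(Y)$ is injective.
\item If $X$ is irreducible, there is a morphism $\Q_X\to\IC_X$ which induces an injection $\PH^k(Y)\to\Gr^W_k\HH^k_c(Y,\IC_X)$ for every locally closed $Y\subset X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\HH_c^{k-1}(Y\setminus U)$ has weights $\leq k-1$.

For (2), let $f\colon\widetilde X\to X$ be a resolution, and write $f_*\Q=\IC_X\oplus\mathcal K$. The zeroth cohomology sheaves of $f_*\Q$ and of $\IC_X$ both equal the pushforward of $\Q$ from the normalisation. So $\mathcal K$ has cohomology sheaves only in positive degrees, and the unit $\Q_X\to f_*\Q$ factors through $\IC_X$.

The stalks of the cone of the unit are the reduced cohomologies of the fibres of $f$. These fibres are proper and nonempty, so the cone has weights $\leq0$. Hence the kernel of $\HH^k_c(Y)\to\HH^k_c(Y,f_*\Q)$ has weights $\leq k-1$, which proves (2).
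\end{proof}

Call $V$ a \emph{standard variety} if it is an irreducible component of $\{F=0,\ dF\neq0\}\subset\A^m$ for some $F\in\Z[t_1,\dots,t_m]$. Such a $V$ is open in $\{F=0\}$. Every irreducible variety over $\Qbar$ is birational to a standard one. Indeed, it is a geometric component of an integral variety over $\Q$, and the latter is birational to a hypersurface.

\begin{lemma}\label{lem:bir}
Let $H$ be arithmetic. There is a standard variety $V_H$ such that $H$ occurs in $\PH^*(Y)$ whenever $Y$ is defined over $\Qbar$ and some irreducible component of $Y$ admits a dominant rational map to $V_H$.
\end{lemma}

\begin{proof}
Choose a connected smooth projective $\overline V$ over $\Qbar$ such that $H$ occurs in $\HH^k(\overline V)$, with $k$ minimal among all choices. Let $V_H$ be a standard variety birational to $\overline V$.

Let $V^\circ\subset\overline V$ be a dense open subset defined over $\Qbar$. The kernel of $\HH^k(\overline V)\to\HH^k(V^\circ)$ is spanned by Gysin images of cohomology groups of degree less than $k$ of smooth projective varieties over $\Qbar$ \cite[8.2.8]{Del}. By minimality of $k$, the structure $H$ occurs in the image.

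By spreading out and specialising, we may assume that the given rational map is defined over $\Qbar$. Choose a smooth irreducible open $U\subset Y$ on which it is a dominant morphism. Choose a subvariety of $U$ which is finite étale and surjective over some $V^\circ$ as above. Pullback along this cover is injective, so $H$ occurs in the image of $\HH^k(\overline V)\to\HH^k(U)$. This image lies in $W_k\HH^k(U)$. By Poincaré duality $H$ occurs in $\PH^{2\dim U-k}(U)$, and Lemma \ref{lem:pure}(1) applies.
\end{proof}

\subsection{Hyperbolic localization}
Let $\Gm$ act on an irreducible variety $X$ which has an equivariant locally closed embedding in a projective space. For a connected component $\alpha$ of the fixed locus, let $X_\alpha$ be the set of points whose limit as $t\to0$ exists and lies in $\alpha$. Let $p\colon X_\alpha\to\alpha$ be the limit map. Braden's theorem gives:
\begin{equation}\label{eq:braden}
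p_!(\IC_X|_{X_\alpha})\ \text{is pure of weight }0.
\end{equation}
Indeed, this complex has weights $\leq0$. Apply \cite[Thm.~1]{Bra} on an invariant open subset of projective space in which $X$ is closed. It identifies the complex, by a morphism built from adjunctions, with the $*$-pushforward of the $!$-restriction of $\IC_X$ to the repelling set. The latter has weights $\geq0$.

The next statement combines \eqref{eq:braden} with Kirwan's decomposition \cite{Kir}.

\begin{proposition}\label{prop:attr}
Suppose that the fixed locus is finite and that $X^+=\bigcup_\alpha X_\alpha$ is a projective subvariety of $X$. Then $\HH^k(X^+,\IC_X)$ is pure of weight $k$, and each $\PH^k(X_\alpha)$ is a subquotient of it.
\end{proposition}

\begin{proof}
Filter the ambient projective space by linear subspaces according to the weights of the action. This filters $X^+$ by closed subsets whose successive differences are disjoint unions of strata $X_\alpha$. By \eqref{eq:braden}, each $\HH^k_c(X_\alpha,\IC_X)$ is pure of weight $k$. All connecting maps therefore vanish, and these groups are the graded pieces of a filtration of $\HH^k(X^+,\IC_X)$. Now apply Lemma \ref{lem:pure}(2).
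\end{proof}

\subsection{Dual cones}
We need an elementary form of dimensional reduction; compare \cite[App.~A]{Dav1}.

\begin{lemma}\label{lem:dual}
Let $\varphi\colon A\to B$ be a map of vector bundles on a smooth connected variety. Inside the total spaces, put $Y=\ker\varphi\subset A$ and $Y^\vee=\ker\varphi^\vee\subset B^\vee$. Then $\PH^*(Y)$ and $\PH^*(Y^\vee)$ agree up to a shift and a Tate twist.
\end{lemma}

\begin{proof}
Let $f(a,\beta)=\beta(\varphi(a))$, a function on $A\oplus B^\vee$. Projection to $A$ makes $f^{-1}(1)$ an affine bundle over $A\setminus Y$. Writing $d=\dim A$, we get
\[
\HH^k(A\oplus B^\vee,f^{-1}(1))\simeq\HH^k(A,A\setminus Y)\simeq\HH_c^{2d-k}(Y)^\vee(-d).
\]
The weight $k$ part of the right side is $\PH^{2d-k}(Y)^\vee(-d)$. Projection to $B^\vee$ gives the corresponding description in terms of $Y^\vee$.
\end{proof}

\section{Quot schemes and Gröbner strata}

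\subsection{Gröbner strata}\label{sec:groebner}
Let $R=\C[x,y]$ and $\mathfrak m=(x,y)$, and fix $n$. Give $x$ and $y$ positive integer weights such that the monomials outside $\mathfrak m^n$ have distinct weights. For an $\mathfrak m$-primary ideal $I$ of colength at most $n$, let $\inn(I)$ be the monomial ideal spanned by $\mathfrak m^n$ and the lowest weight terms of the elements of $I/\mathfrak m^n$. It is the limit of $I$ under the corresponding $\Gm$-action.

For a proper monomial ideal $I_0$ of colength at most $n$, the set $G(I_0)=\{I\mid\inn(I)=I_0\}$ is a Bia{\l}ynicki-Birula cell of a smooth Hilbert scheme. It is therefore an affine space. Given two such ideals $I_0,J_0$ whose colengths add up to $n$, define
\[
N(I_0,J_0)=\{(I,J)\in G(I_0)\times G(J_0)\mid I\subset J\}.
\]

\begin{proposition}\label{prop:nested}
Suppose that a component of $N(I_0,J_0)$ admits a dominant rational map to $V_H$. Let $r\geq2$, and let $X$ be $\Quot_{n,r}$ or $\Quot^0_{n,r}$. Then $\HH^k(\Quot^0_{n,r},\IC_X)$ is pure of weight $k$ for all $k$, and $H$ occurs in it for some $k$.
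\end{proposition}

\begin{proof}
Give the basis vector $e_i$ of $R^r$ the weight $-i\Lambda$, with $\Lambda\gg0$. Under the resulting action, a submodule $K\subset R^r$ of colength $n$ has a limit exactly when $R^r/K$ is supported at the origin. So $X^+=\Quot^0_{n,r}$. This is a closed subvariety of a Grassmannian of $(R/\mathfrak m^n)^r$, and the fixed points are the monomial submodules. Thus Proposition \ref{prop:attr} applies. It remains to show that $H$ occurs in $\PH^*(X_\alpha)$ for $\alpha=I_0\oplus J_0\oplus R^{r-2}$.

The lowest weight term of an element of $(R/\mathfrak m^n)^r$ lies in its last nonzero component. Suppose first that $r=2$. Then $K\in X_\alpha$ if and only if $I=K\cap Re_1$ lies in $G(I_0)$ and the second projection $J$ of $K$ lies in $G(J_0)$. Given $I$ and $J$, the module $K/I$ is the graph of a homomorphism $J\to R/I$. Hence $X_\alpha$ is isomorphic to
\[
Y=\{(I,J,\xi)\mid I\in G(I_0),\ J\in G(J_0),\ \xi\in\Hom_R(J,R/I)\}.
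\]
For $r>2$ one also chooses the images of $e_3,\dots,e_r$ in the quotient. So $X_\alpha$ is always a vector bundle over $Y$.

The universal ideal $J$ has a locally free resolution of length one. Applying $\Hom(-,R/I)$ to it gives a map $\varphi$ of vector bundles on $G(I_0)\times G(J_0)$ with kernel $Y$. Its cokernel is
\[
\Ext^1_R(J,R/I)=\Ext^2_R(R/J,R)\otimes_R R/I=(R/J)^\vee\otimes_RR/I,
\]
where the second equality is duality for the finite scheme $\operatorname{Spec}R/J$. Both equalities hold in families. Therefore
\[
Y^\vee=\{(I,J,g)\mid g\in R/J,\ gI=0\}.
\]
On the open subset where $g$ is a unit, the equation $gI=0$ says that $I\subset J$. This subset is the complement of a hyperplane subbundle in a vector bundle over $N(I_0,J_0)$. So a component of $Y^\vee$ dominates $V_H$. As $Y^\vee$ is defined over $\Q$, Lemmas \ref{lem:bir} and \ref{lem:dual} show that $H$ occurs in $\PH^*(Y)$.
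\end{proof}

\subsection{Passage to an arbitrary surface}
Let $\pi\colon\Quot^n(\cE)\to\Sym^n(S)$ be the Quot-to-Chow morphism. The argument below follows \cite{GS} and \cite[\S\S3, 5]{JKMRS}, with the intersection complex in place of the constant sheaf.

\begin{proposition}\label{prop:global}
Restriction to the fibre over $n[p]$, for $p\in S$, gives a surjection of mixed Hodge structures
\[
\IH^k(\Quot^n(\cE))\longrightarrow\HH^k(\Quot^0_{n,r},\IC_{\Quot_{n,r}}).
\]
It is an isomorphism for $\cE=\cO_{\A^2}^{\oplus r}$.
\end{proposition}

\begin{proof}
Every finite subset of $S$ has an open neighbourhood $U$ on which $\cE$ is trivial, with an étale map $U\to\A^2$ that is injective on the subset. Consider the open set of cycles in $U$ on whose support this map is injective. Over it, $\pi$ is an étale base change of the Quot-to-Chow morphism of $\cO_{\A^2}^{\oplus r}$. In particular, the target of our map is the stalk cohomology at $n[p]$ of $\mathcal K=\pi_*\IC_{\Quot^n(\cE)}$.

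For a partition $\lambda$ of $n$ with $l$ parts, let $q_\lambda\colon S^l\to\Sym^n(S)$ be the finite map $(p_i)\mapsto\sum\lambda_i[p_i]$. We claim that the cohomology sheaves of $q_\lambda^*\mathcal K$ are constant on the locus of distinct points. For $\cO_{\A^2}^{\oplus r}$ and $l=1$, this follows from translation invariance. For general $l$, near cycles with disjoint supports the Quot scheme is étale locally a product \cite[\S3.4]{JKMRS}. So on this locus $q_\lambda^*\mathcal K$ is an external product of the complexes for $l=1$. For general $\cE$, the first paragraph shows that the sheaves are constant Zariski locally, and hence constant.

By the decomposition theorem, $\mathcal K$ is a direct sum of shifted intersection complexes. By the claim, each is supported on the image of some $q_\lambda$, and its local system is trivialised by $q_\lambda$. So the underlying complex of each simple summand is a direct summand of a shift of $q_{\lambda*}\Q$. The fibre $q_\lambda^{-1}(n[p])$ is one point, so the global cohomology of $q_{\lambda*}\Q$ surjects onto its stalk at $n[p]$. This property passes to direct summands, which proves surjectivity.

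The last assertion holds because scaling contracts $\Sym^n(\A^2)$ to $n[0]$ and $\mathcal K$ is equivariant.
\end{proof}

\section{Trigraded modules}\label{sec:modules}

A \emph{trigraded module} is a finite-dimensional $\Z^3$-graded module over $\C[x,y,z]$. Equivalently, it consists of vector spaces $M_\nu$ for $\nu\in\Z^3$, of finite total dimension, with compatible structure maps $M_\nu\to M_{\nu'}$ for $\nu\leq\nu'$. Let $\Mod(d)$ be the affine variety of module structures on a fixed graded vector space with dimension vector $d$. The connected group $\prod_\nu\GL_{d_\nu}$ acts on it.

\begin{theorem}\label{thm:modules}
Let $V$ be a standard variety. There exist a dimension vector $d$, an invariant open subset $U\subset\Mod(d)$, an invariant morphism $\rho\colon U\to V$, and a morphism $v\mapsto M(v)$ from a dense open subset of $V$ to $U$, such that $\rho(M(v))=v$.
\end{theorem}

\subsection{Configurations without stress}
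A \emph{configuration type} consists of finite sets $\mathsf P$ and $\mathsf L$ and a subset $\mathsf E\subset\mathsf P\times\mathsf L$. A \emph{realization} in $W=\C^3$ assigns a point $\C u_p$ of $\PP(W)$ to each $p\in\mathsf P$, and a line $\ker\lambda_\ell$ to each $\ell\in\mathsf L$, so that $\lambda_\ell(u_p)=0$ for $(p,\ell)\in\mathsf E$. Coincidences and further incidences are allowed. We also write $p$ and $\ell$ for these subspaces of $W$. The realizations form a closed subvariety $\mathcal R\subset\PP(W)^{\mathsf P}\times\PP(W^\vee)^{\mathsf L}$.

Borrowing a term from rigidity theory, we call $(c_e)\in\C^{\mathsf E}$ a \emph{stress} if
\begin{equation}\label{eq:stress}
\sum_{\ell\,:\,(p,\ell)\in\mathsf E}c_{p\ell}\lambda_\ell=0\quad\text{for all }p,
\qquad
\sum_{p\,:\,(p,\ell)\in\mathsf E}c_{p\ell}u_p=0\quad\text{for all }\ell.
\end{equation}
Thus a stress is a linear relation among the differentials of the functions $\lambda_\ell(u_p)$. The next lemma is von Staudt's construction, as used in \cite{Mn,LV}, with attention to transversality.

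\begin{lemma}\label{lem:staudt}
Let $0\neq F\in\Z[t_1,\dots,t_m]$. There are a configuration type and an invariant open subset $\mathcal R^\circ\subset\mathcal R$ which is equivariantly isomorphic to $\PGL(W)\times\{F=0\}$. The realizations over points with $dF\neq0$ have no nonzero stress.
\end{lemma}

\begin{proof}
Start with four points, subject to the open condition of general position. Normalise them to be $(0,0)$, $(1,1)$, and the points at infinity of the two axes. By joins and meets, construct the axes, the line at infinity, the points $(1,0)$ and $(0,1)$, and the point at infinity $D$ of slope $-1$. Add $m$ points incident only with the horizontal axis, subject to the open condition of being finite. Call them $(t_i,0)$.

Lines through $D$ convert $(s,0)$ into $(0,s)$ and back. Horizontal and vertical lines convert the pair $(s,0),(0,t)$ into $(s,t)$ and back. The line through $(s,t)$ and $D$ meets the horizontal axis at $(s+t,0)$. The line through $(0,0)$ and $(1,t)$ meets the vertical line through $(s,0)$ at $(s,st)$.

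Write $F=F_+-F_-$, where $F_\pm$ have nonnegative coefficients, and construct the points $(F_\pm(t),0)$ by these operations. Finally, require that $(F_+(t),0)$ lie on the vertical line through $(F_-(t),0)$.

For all values of the $t_i$, each join is between distinct points and each meet is between distinct lines. So the equations imposed on each new element have independent differentials with respect to that element. Hence all equations but the last cut out $\PGL(W)\times\A^m$ transversally. On this variety the last equation is a unit times $F$.
\end{proof}

\subsection{The module of a configuration}
Apply Lemma \ref{lem:staudt} to the polynomial defining $V$. Each $v\in V$ gives a normalised realization. After shrinking $V$, choose the following auxiliary data algebraically in $v$:
\begin{itemize}
\item for $e=(p,\ell)\in\mathsf E$, a line $m_e\neq\ell$ through $p$;
\item for $p\in\mathsf P$, a line $m_p$ not through $p$;
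\item for $\ell\in\mathsf L$, a point $q_\ell$ not on $\ell$.
\end{itemize}

We now make a drawing, independent of $v$, in the Euclidean plane $\Pi=\{\zeta\in\mathbb R^3\mid\sum\zeta_i=0\}$. Draw horizontal segments $\sigma_p$ for $p\in\mathsf P$ and vertical segments $\sigma_\ell$ for $\ell\in\mathsf L$. Every $\sigma_p$ crosses every $\sigma_\ell$, and parallel segments are at distance at least $10$.

For $e=(p,\ell)\in\mathsf E$, let $z_e$ be the point $\sigma_p\cap\sigma_\ell$. Let $D_e$ be the closed disc of radius $2$ about $z_e$, and let $\gamma_e$ be the circle of radius $3$ about $z_e$. Nothing is drawn at the other crossings. Let $\gamma_p$ and $\gamma_\ell$ be the closed curves at distance $4$ from $\sigma_p$ and $\sigma_\ell$. Let $\Omega$ be a closed square containing the $10$-neighbourhood of all the segments.

We attach a subspace of $W$ and a height to each of the following \emph{lower} and \emph{upper} regions, where $e=(p,\ell)$.
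\[
\begin{array}{ccc@{\qquad\qquad}ccc}
\toprule
\text{lower region}&\text{subspace}&\text{height}&\text{upper region}&\text{subspace}&\text{height}\\
\midrule
\sigma_p&p&-8&\{z_e\}&\ell&-4\\
D_e&\ell&-6&\sigma_\ell&\ell&2\\
\gamma_e&m_e&-6&D_e&\ell&2\\
\gamma_p&m_p&-6&\gamma_\ell&q_\ell&2\\
\Omega&W&-2&\Pi&W&4\\
\bottomrule
\end{array}
\]
For each region, of height $h$ say, choose a Lipschitz function $f\colon\Pi\to[h,10]$ which equals $h$ on the region and $10$ outside its $\frac14$-neighbourhood.

Identify $\Pi\times\mathbb R$ with $\mathbb R^3$ by $(\zeta,s)\mapsto\Lambda\zeta+(s,s,s)$. Take $\Lambda$ large compared with all the Lipschitz constants. Then each set $\{s\geq f(\zeta)\}$ is closed under increasing any of the three coordinates of $\mathbb R^3$.

Let $A(\zeta,s)\subset W$ be the sum of the subspaces of the lower regions with $s\geq f(\zeta)$. Define $B(\zeta,s)$ in the same way from the upper regions. Both are increasing families of subspaces indexed by $\mathbb R^3$. For a small $\varepsilon>0$, set
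\[
M(v)_\nu=\frac{A(\varepsilon\nu)+B(\varepsilon\nu)}{B(\varepsilon\nu)},\qquad\nu\in\Z^3,
\]
with the structure maps induced by the identity of $W$.

This space vanishes for $s<-8$, for $s\geq4$, and away from $\Omega$. So $M(v)$ is a trigraded module. Whenever the neighbourhoods of two lower regions meet, one of the two subspaces contains the other, and the same holds for upper regions. Moreover, $A$ and $B$ are both different from $0$ and $W$ only near a point $z_e$, and there $A=B=\ell$. Hence the dimension vector $d$ of $M(v)$ does not depend on $v$.

After shrinking $V$, we obtain a morphism $v\mapsto M(v)$ to $\Mod(d)$ along which every structure map has constant rank. Let $U_0\subset\Mod(d)$ be the invariant open set on which every structure map has at least that rank.

\subsection{Local systems attached to a deformation}
We regard graded modules as sheaves, as is customary in persistence theory; compare \cite{KS}. Give $\Z^3$ the topology whose open sets are the upward closed sets. A trigraded module $M'$ is then a sheaf on $\Z^3$ with stalks $M'_\nu$. The map $\mathbb R^3\to\Z^3$ given by $\xi\mapsto\lceil\xi/\varepsilon\rceil$ is continuous. Let $\cM'_s$ be the pullback of $M'$ to $\Pi\times\{s\}\simeq\Pi$. The structure maps give compatible morphisms $\cM'_s\to\cM'_{s'}$ for $s\leq s'$.

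Let $\Omega^\circ$ be $\Omega$ with the open discs of radius $1$ about the points $z_e$ removed. We call these discs \emph{holes}. The pair $(A,B)$ is constant on a neighbourhood of each compact set $Z\times\{s\}$ in the following list.
\[
\begin{array}{c|cccccccc}
Z&\sigma_p&D_e&\gamma_e&\gamma_p&\{z_e\}&\Omega^\circ&\sigma_\ell\cup\bigcup_{e\ni\ell}D_e&\gamma_\ell\\
s&-7&-5&-5&-5&-3&0&3&3\\
(A+B)/B&p&\ell&m_e&m_p&0&W&W/\ell&W/q_\ell
\end{array}
\]
Fix $\varepsilon$ so small that rounding keeps each of these sets inside such a neighbourhood. For any one of the sets, all structure maps of $M(v)$ between the resulting lattice points are identities. The corresponding maps of any $M'\in U_0$ are therefore invertible.

It follows that, for $M'\in U_0$, each $\cM'_s|_Z$ is a local system of the rank shown in the list. Put
\[
\cW=\cM'_0|_{\Omega^\circ}.
\]
Over $Z\cap\Omega^\circ$, the local systems with $s=-7$ or $s=-5$ inject into $\cW$, and those with $s=3$ are quotients of $\cW$. This again follows from the rank conditions defining $U_0$. Parallel transport along a piecewise linear path is a composite of structure maps and their inverses, so it depends algebraically on $M'$.

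Fix $v_0\in V$ and put $M=M(v_0)$.

\begin{proposition}\label{prop:monodromy}
If $M'\in U_0$ is close to $M$ in the analytic topology, then $\cW$ is constant. Moreover, its subsheaves along the $\sigma_p$ and its quotients along the $\sigma_\ell$ are given by a realization of $(\mathsf P,\mathsf L,\mathsf E)$ in the fibre of $\cW$.
\end{proposition}

\begin{proof}
Let $\Omega_p$ and $\Omega_\ell$ be the sets of points of $\Omega^\circ$ at distance at most $4$ from $\sigma_p$ and $\sigma_\ell$.

\smallskip
\emph{Step 1: flat vectors and covectors.}
Take a nonzero section of $\cM'_{-7}$ over $\sigma_p$. For $e\ni p$, its image in $\cM'_{-5}$ over $\sigma_p\cap D_e$ extends uniquely to $D_e$. The images of these sections in $\cW$ glue over $(\sigma_p\cup\bigcup_{e\ni p}D_e)\cap\Omega^\circ$. This set is a deformation retract of $\Omega_p$. So we obtain a nonzero flat section $u'_p$ of $\cW$ over $\Omega_p$.

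Similarly, $\cM'_3$ is constant on the contractible set $\sigma_\ell\cup\bigcup_{e\ni\ell}D_e$. This gives a nonzero flat section $\lambda'_\ell$ of $\cW^\vee$ over $\Omega_\ell$.

\smallskip
\emph{Step 2: monodromy around one hole.}
Let $e=(p,\ell)$. The morphism of local systems $\cM'_{-5}\to\cM'_3$ on $D_e$ factors through $\cM'_{-3}$, whose stalk at $z_e$ is zero. So it vanishes on all of $D_e$. Over $D_e\cap\Omega^\circ$, the image of $\cM'_{-5}$ in $\cW$ is therefore $\ker\lambda'_\ell$. In particular,
\begin{equation}\label{eq:inc}
\lambda'_\ell(u'_p)=0\quad\text{on }D_e\cap\Omega^\circ.
\end{equation}
Since $\cM'_{-5}$ is constant on $D_e$, the monodromy $h$ around the hole is trivial on $\ker\lambda'_\ell$. It also preserves $\lambda'_\ell$. Thus $h=1+u\otimes\lambda'_\ell$ for some $u\in\ker\lambda'_\ell$.

On $\gamma_e$, the image of $\cM'_{-5}$ is an $h$-invariant two-dimensional subspace $m'_e$. It contains $u'_p$, because $\gamma_e$ meets $\sigma_p$ and $\cM'_{-7}\to\cW$ factors through $\cM'_{-5}$. (We draw the segments long enough for $\gamma_e$ to meet them.) It differs from $\ker\lambda'_\ell$, because $M'$ is close to $M$. Applying $h-1$ to a vector of $m'_e$ outside $\ker\lambda'_\ell$ gives
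\[
u\in m'_e\cap\ker\lambda'_\ell=\C u'_p.
\]
Hence, for some scalar $c_e$,
\begin{equation}\label{eq:transv}
h=1+c_e\,u'_p\otimes\lambda'_\ell.
\end{equation}

\smallskip
\emph{Step 3: monodromy around a segment.}
The group $\pi_1(\Omega_p)$ is generated by loops around the holes on $\sigma_p$, and $u'_p$ is flat on $\Omega_p$. By \eqref{eq:inc} and \eqref{eq:transv}, the monodromy along $\gamma_p$ has the form $1+u'_p\otimes\lambda$ with $\lambda(u'_p)=0$. It preserves the image $m'_p$ of $\cM'_{-5}|_{\gamma_p}$. This subspace does not contain $u'_p$, since $M'$ is close to $M$. So $\lambda$ vanishes on $m'_p$ as well as on $u'_p$, and $\lambda=0$.

Dually, the monodromy along $\gamma_\ell$ is $1+u\otimes\lambda'_\ell$ with $\lambda'_\ell(u)=0$. It preserves the kernel $q'_\ell$ of $\cW\to\cM'_3$ on $\gamma_\ell$. This kernel is one-dimensional and is not contained in $\ker\lambda'_\ell$. So $u\in q'_\ell\cap\ker\lambda'_\ell=0$.

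Thus $\cW$ has trivial monodromy along every $\gamma_p$ and every $\gamma_\ell$.

\smallskip
\emph{Step 4: the monodromy is a stress to first order.}
Fix a base point of $\Omega^\circ$. The fibre of $\cW$ there is a graded piece of the underlying vector space of $M$, which we identify with $W$. Choose free generators $g_e$ of $\pi_1(\Omega^\circ)$, with $g_e$ going once anticlockwise around the hole at $z_e$.

For $M'=M$, all parallel transport is the identity. So we can normalise $u'_p$ and $\lambda'_\ell$ in such a way that their transports along any fixed path tend to $u_p$ and $\lambda_\ell$ as $M'\to M$. The vector $c=(c_e)$ then tends to $0$. By \eqref{eq:transv}, any fixed conjugate of $g_e$ acts as
\[
1+c_e\,(u_p\otimes\lambda_\ell+o(1)).
\]
The loop $\gamma_p$ is freely homotopic to a product containing one conjugate of $g_e$ for each $e\ni p$, and likewise for $\gamma_\ell$. Step 3 therefore gives
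\[
\sum_\ell c_{p\ell}\lambda_\ell=o(|c|)\quad\text{for all }p,
\qquad
\sum_p c_{p\ell}u_p=o(|c|)\quad\text{for all }\ell.
\]
By Lemma \ref{lem:staudt}, the system \eqref{eq:stress} has only the zero solution. The left sides above thus form an injective linear function of $c$, independent of $M'$. Hence $c=0$ for $M'$ close to $M$, and $\cW$ is constant. By \eqref{eq:inc}, the vectors $u'_p$ and covectors $\lambda'_\ell$ form a realization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modules}]
Choose a point of $\Omega^\circ$ on each segment, and a piecewise linear path from it to the base point. Transporting the subspaces and quotients along these paths defines a morphism
\[
\kappa\colon U_0\to\PP(W)^{\mathsf P}\times\PP(W^\vee)^{\mathsf L}.
\]
Isomorphic modules have $\PGL(W)$-equivalent images. The image of $M(v)$ is equivalent to the realization attached to $v$.

By Proposition \ref{prop:monodromy}, $\kappa$ maps an analytic neighbourhood of $M$ into the closed subvariety $\mathcal R$. It therefore maps every irreducible component of $U_0$ through $M$ into $\mathcal R$. Remove the other components, and let $U$ be the preimage of $\PGL(W)\times V\subset\mathcal R^\circ$ in what remains. This is an invariant open neighbourhood of $M$. Let $\rho$ be $\kappa$ followed by the projection to $V$. For $v$ in a Zariski neighbourhood of $v_0$ we have $M(v)\in U$ and $\rho(M(v))=v$.
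\end{proof}

\section{Universality}\label{sec:nested}

We now transfer Theorem \ref{thm:modules} to the varieties $N(I_0,J_0)$. Throughout, $v$ ranges over a dense open subset of $V$, which we shrink as needed to trivialise vector bundles.

\subsection{From modules to families of subspaces}
The first step uses the familiar fact that a module of finite length in three variables can be recovered from its first syzygy.

Shift the grading so that $d$ is supported in $\{0,\dots,c-1\}^3$, and put $\mathsf B=\{0,\dots,c\}^3$. Let $L=\bigoplus_\mu M(v)_\mu$, a fixed vector space. For $\nu\in\mathsf B$, define
\[
\widehat K_\nu=\bigoplus_{\mu\leq\nu}M(v)_\mu\subset L,
\qquad
K(v)_\nu=\ker\big(\widehat K_\nu\to M(v)_\nu\big),
\]
where the map is the sum of the structure maps. Then $K(v)$ is an increasing family of subspaces of $L$. We have $K(v)_\nu=\widehat K_\nu$ whenever a coordinate of $\nu$ equals $c$. Let $\Fl$ be the projective variety of all increasing families $(K_\nu)_{\nu\in\mathsf B}$ of subspaces of $L$ with the same dimensions.

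\begin{lemma}\label{lem:syz}
There are a $\GL(L)$-invariant open subset $U_1\subset\Fl$ containing all $K(v)$, and an invariant morphism $\rho_1\colon U_1\to V$, such that $\rho_1(K(v))=v$.
\end{lemma}

\begin{proof}
For $K\in\Fl$ and $\nu=(i,j,k)$, consider the \v Cech complex
\begin{equation}\label{eq:cech}
K_{cjk}\oplus K_{ick}\oplus K_{ijc}\longrightarrow
K_{icc}\oplus K_{cjc}\oplus K_{cck}\longrightarrow K_{ccc}.
\end{equation}
The kernel of its first map is $K^+_\nu=K_{cjk}\cap K_{ick}\cap K_{ijc}$.

For $K=K(v)$, all terms agree with those of $\widehat K$, so the complex splits as a sum over $\mu$. Adjoin $\widehat K_\nu$ on the left. The summand for $\mu$ is then $M(v)_\mu$ tensored with the simplicial complex of cochains indexed by the subsets of $\{1,2,3\}$ that contain $\{t\mid\mu_t>\nu_t\}$. This summand is either exact or concentrated in the last term. Hence \eqref{eq:cech} is exact in the middle, its ranks do not depend on $v$, and $K(v)^+_\nu=\widehat K_\nu$.

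Consider the open subset of $\Fl$ on which, for every $\nu$, both maps in \eqref{eq:cech} have at least these ranks. The two ranks add up to at most the dimension of the middle term, so both are constant there. On this subset the $K^+_\nu$ form an increasing family of subbundles containing the $K_\nu$. The quotient $K^+/K$ is a family of trigraded modules with dimension vector $d$, equal to $M(v)$ at $K(v)$. Let $U_1$ be the locus where this module lies in $U$, and put $\rho_1(K)=\rho(K^+/K)$.
\end{proof}

\subsection{From families of subspaces to nested ideals}

\begin{theorem}\label{thm:nested}
Let $V$ be a standard variety. For every sufficiently large $n$, there are weights as in Section \ref{sec:groebner} and monomial ideals $I_0,J_0$ of total colength $n$ such that an irreducible component of $N(I_0,J_0)$ admits a dominant rational map to $V$.
\end{theorem}

\begin{proof}
\emph{Step 1: a presentation.}
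Trivialise the bundles $K(v)_\nu$, so that $T_0=\bigoplus_{\nu\in\mathsf B}K(v)_\nu$ is a fixed vector space. Let $\theta_v\colon T_0\to L$ be the sum of the inclusions. For $0\leq i,j,k\leq c$, define subspaces of $T_0$ by
\[
J_{ij}=\bigoplus_{\nu_1\leq i,\ \nu_2\leq j}K(v)_\nu,
\qquad
I_{ij}=J_{ij}\cap\ker\theta_v,
\qquad
\Phi_k=\bigoplus_{\nu_3\leq k}K(v)_\nu.
\]
The map $\theta_v$ induces compatible isomorphisms
\begin{equation}\label{eq:recover}
(J_{ij}\cap\Phi_k)/(I_{ij}\cap\Phi_k)\simeq K(v)_{ijk}.
\end{equation}
Put $b=c+1$ and $a=c+2$, and set $I_{i,c+1}=I_{ic}$ and $J_{i,c+1}=J_{ic}$. The families $I_{ij}\subset J_{ij}$ are now defined and increasing for $0\leq i<b$ and $0\leq j<a$.

\smallskip
\emph{Step 2: the ideals.}
Grade $R$ by $\deg x=a$ and $\deg y=b$. Put $w=\dim T_0$. Let $T\subset R$ be the span of the monomials
\[
\tau_t=x^{b(w-t)}y^{at},\qquad0\leq t\leq w.
\]
Since $a$ and $b$ are coprime, the graded piece of $R$ of degree $\delta_{ij}=abw+ai+bj$ is exactly $x^iy^jT$, for $0\leq i<b$ and $0\leq j<a$.

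Identify $T_0$ with the span of $\tau_1,\dots,\tau_w$ in such a way that each $\Phi_k$ is spanned by the last $\dim\Phi_k$ of these monomials. Every element of $T_0$ is then divisible by $y$.

Define the \emph{level} of $x^\alpha y^\beta$ to be $\lfloor\alpha/b\rfloor+\lfloor\beta/a\rfloor$. The monomials of level $w$ are the $x^iy^j\tau_t$. Let $\mathfrak a$ be the ideal spanned by the monomials of level greater than $w$. For an integer $h\geq0$, let $\mathfrak a_h\subset\mathfrak a$ be the monomial ideal obtained by omitting the first $h$ pure powers of $x$. Set
\[
J(v)=\mathfrak a\oplus\bigoplus_{i,j}x^iy^jJ_{ij},
\qquad
I(v)=\mathfrak a_h\oplus\bigoplus_{i,j}x^iy^jI_{ij}.
\]
Multiplication by $x$ or $y$ sends a summand of level $w$ either into the next summand, or to multiples of $y$ of level $w+1$. So $I(v)\subset J(v)$ are homogeneous $\mathfrak m$-primary ideals. Their total colength is $n=n_0+h$, where $n_0$ is independent of $h$ and $v$. Every $n\geq n_0$ is obtained in this way.

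Give $x$ and $y$ the weights $\Lambda a$ and $\Lambda b+1$, with $\Lambda\gg0$. On any prescribed finite set of monomials, this orders first by degree and then by the exponent of $y$. After shrinking, $I_0=\inn(I(v))$ and $J_0=\inn(J(v))$ do not depend on $v$. We get a morphism $v\mapsto(I(v),J(v))$ to $N=N(I_0,J_0)$.

\smallskip
\emph{Step 3: the retraction.}
Let $(I',J')\in N$. Define $I'_{ij}\subset T$ by requiring that $x^iy^jI'_{ij}$ consist of the degree $\delta_{ij}$ parts of the elements of $I'\cap R_{\geq\delta_{ij}}$. Define $J'_{ij}$ in the same way. These families are increasing in $(i,j)$, and $I'_{ij}\subset J'_{ij}$.

The initial monomials of $x^iy^jI'_{ij}$ are the monomials of $I_0$ of degree $\delta_{ij}$. Since $\Phi_k$ is spanned by the monomials of highest weight in $T$, the dimension of $I'_{ij}\cap\Phi_k$ is determined by $I_0$. The same holds for $J'$. Therefore
\[
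K'_{ijk}=(J'_{ij}\cap\Phi_k)/(I'_{ij}\cap\Phi_k),\qquad(i,j,k)\in\mathsf B,
\]
are vector bundles on $N$ with compatible maps between them.

On the open subset where all maps $K'_\nu\to K'_{ccc}$ are injective, a local trivialisation $K'_{ccc}\simeq L$ gives a morphism to $\Fl$. By invariance, the preimages of $U_1$ and the composites with $\rho_1$ glue. We obtain an open subset $U_2\subset N$ and a morphism $\rho_2\colon U_2\to V$.

By \eqref{eq:recover} and Lemma \ref{lem:syz}, the point $(I(v),J(v))$ lies in $U_2$ and maps to $v$. Any irreducible component of $N$ containing this irreducible family of points dominates $V$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A} and Corollary \ref{cor:B}}\label{sec:proofA}
Apply Theorem \ref{thm:nested} to the variety $V_H$ of Lemma \ref{lem:bir}, and let $n_0(H)$ be the resulting bound. Let $n\geq n_0(H)$ and $r\geq2$.

Proposition \ref{prop:nested} with $X=\Quot^0_{n,r}$ shows that $H$ occurs in $\IH^*(\Quot^0_{n,r})$. With $X=\Quot_{n,r}$, it shows that $H$ occurs in $\HH^k(\Quot^0_{n,r},\IC_{\Quot_{n,r}})$ for some $k$. This group is pure of weight $k$, and by Proposition \ref{prop:global} it is a quotient of $\IH^k(\Quot^n(\cE))$. This proves Theorem \ref{thm:A}.

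For the converse in Corollary \ref{cor:B}, the variety $\Quot^n(\cO_{\PP^2}^{\oplus2})$ has a projective resolution over $\Qbar$. Its intersection cohomology is a direct summand of the cohomology of this resolution. \qed

\section{Applications}

\subsection{Commuting matrices}\label{sec:comm}
If $C$ is an irreducible closed cone in a vector space, then $\IH^k(C)$ is the stalk cohomology of $\IC_C$ at the origin. It is pure of weight $k$, by \eqref{eq:braden} applied to the inverse of the scaling action. So for Theorem \ref{thm:C} it suffices to prove that $H$ occurs.

\begin{proof}[Proof of Theorem \ref{thm:C}, parts (1) and (2)]
Let $(C,X)$ be $(C_n,\Quot_{n,2})$ or $(C_n^{\mathrm{nil}},\Quot^0_{n,2})$. Let $P\subset C\times\C^n\times\C^n$ be the open subset where the two vectors generate $\C^n$ as a module. Then $P\to X$ is the frame bundle of the tautological vector bundle of rank $n$.

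By Propositions \ref{prop:nested} and \ref{prop:global}, $\IH^*(X)$ is pure. Let $k$ be the least degree in which $H$ occurs in it. Choosing a frame one vector at a time expresses $P\to X$ as a tower of complements of subbundles in vector bundles. At each stage, the Gysin sequence has two consequences. First, $H$ still does not occur in degrees below $k$. Second, the kernel of pullback in degree $k$ is a quotient of a twist of a group of lower degree, so $H$ does not occur in it.

Hence $H$ occurs in the image of $\IH^k(X)\to\IH^k(P)$, which lies in $W_k\IH^k(P)$. Cohomology of degree $k+1$ with supports in the complement of $P$, and coefficients in the intersection complex, has weights $\geq k+1$. So $W_k\IH^k(P)$ is contained in the image of $\IH^k(C\times\C^{2n})=\IH^k(C)$.
\end{proof}

\subsection{Other Lie algebras and moment maps}\label{sec:cones}

\begin{proposition}\label{prop:cones}
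Let $X$ be an irreducible closed cone in a vector space, stable under a linear action $\sigma$ of $\Gm$. Suppose that the fixed locus $Y\subset X$ is irreducible. Then every simple Hodge structure $H$ which occurs in $\IH^*(Y)$ occurs in $\IH^*(X)$.
\end{proposition}

\begin{proof}
Let $p\colon X_Y\to Y$ be the attracting set with its limit map, and let $d$ be the dimension of its general fibre. By \eqref{eq:braden}, the complex $\mathcal G=p_!(\IC_X|_{X_Y})$ is pure of weight $0$.

Over a dense open subset of $Y$, the sheaf $R^{2d}p_!\Q$ contains $\Q(-d)$, spanned by the sum of the classes of the top-dimensional components of the fibre. By Lemma \ref{lem:pure}(2), applied to the fibres, this subsheaf injects into $\mathcal H^{2d}(\mathcal G)$. By semisimplicity, $\IC_Y(-d)[-2d]$ is a direct summand of $\mathcal G$. Poincaré duality on $Y$ now shows that $H$ occurs in $\HH^*_c(X_Y,\IC_X)$.

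The action $t\mapsto t\,\sigma(t)^2$ has the origin as its only fixed point, and its attracting set is $X_Y$. So $\HH^*_c(X_Y,\IC_X)$ is pure by \eqref{eq:braden}. All twists of $H$ in it therefore lie in degrees of the same parity, and their alternating count is nonzero.

The complement $X\setminus X_Y$ is a $\Gm$-bundle over an open subset of $\PP(X)$, and $\IC_X$ is pulled back from the base. By the Gysin sequence, the alternating count of twists of $H$ in $\HH^*_c(X\setminus X_Y,\IC_X)$ is zero. The count in $\HH^*_c(X,\IC_X)$ is thus nonzero, and Poincaré duality on $X$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}, parts (3) and (4)]
In (3), let $\sigma$ be conjugation by a cocharacter whose centraliser is the Levi subgroup $\GL_n$. In (4), let $\sigma$ fix $(X_1,Y_1)$ and send $(X_i,Y_i)$ to $(tX_i,t^{-1}Y_i)$ for $i\geq2$. In both cases the fixed locus is $C_n$, so part (1) and Proposition \ref{prop:cones} apply.
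\end{proof}

\subsection{Resolutions and semiorthogonal decompositions}\label{sec:res}

\begin{proof}[Proof of Corollary \ref{cor:D}]
Let $H$ be the first cohomology of an elliptic curve over $\Q$, and let $n\geq n_0(H)$. In each case, the proofs above exhibit a twist of $H$ of weight $k$ as a subquotient of some $\IH^k(X)$. So $k$ is odd. By the decomposition theorem, $\IH^k(X)$ is a direct summand of $\HH^k(\widetilde X)$. A smooth variety with an affine paving has no odd cohomology, which proves (1).

In (2), formula \eqref{eq:GS} with $r=1$ shows that products of Hilbert schemes of $S$ have no odd cohomology. By the Hochschild--Kostant--Rosenberg theorem, they have no odd Hochschild homology. Hochschild homology is additive in semiorthogonal decompositions \cite{Kuz}. A decomposition as in (2) would thus force $\widetilde X$ to have no odd cohomology, contradicting (1).
\end{proof}

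\begin{remark}\label{rem:sod}
For a singular projective scheme $X$, the dg category $\mathrm D^b(X)$ has no finite semiorthogonal decomposition into smooth and proper dg categories. Indeed, $\mathrm D^b(X)$ is smooth \cite{Lun}, so the gluing bimodules would be perfect \cite{LS}. Then $\mathrm D^b(X)$ would be proper, whereas the skyscraper sheaf at a singular point has infinitely many nonzero self-extension groups. This applies to $\Quot^n(\cE)$ for projective $S$ and $r,n\geq2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bar} V.~Baranovsky, \emph{The variety of pairs of commuting nilpotent matrices is irreducible}, Transform. Groups \textbf{6} (2001).

\bibitem{BB} P.~Belkale and P.~Brosnan, \emph{Matroids, motives, and a conjecture of Kontsevich}, Duke Math. J. \textbf{116} (2003).

\bibitem{Bra} T.~Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups \textbf{8} (2003).

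\bibitem{CB} W.~Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. \textbf{126} (2001).

\bibitem{Dav1} B.~Davison, \emph{The critical CoHA of a quiver with potential}, Q. J. Math. \textbf{68} (2017).

\bibitem{Dav2} B.~Davison, \emph{The integrality conjecture and the cohomology of preprojective stacks}, J. Reine Angew. Math. \textbf{804} (2023).

\bibitem{Del} P.~Deligne, \emph{Théorie de Hodge, III}, Publ. Math. IHÉS \textbf{44} (1974).

\bibitem{EL} G.~Ellingsrud and M.~Lehn, \emph{Irreducibility of the punctual quotient scheme of a surface}, Ark. Mat. \textbf{37} (1999).

\bibitem{FPS} G.~Farkas, R.~Pandharipande and A.~Sammartano, \emph{Irrational components of the Hilbert schemes of points}, arXiv:2405.11997.

\bibitem{FF} W.~Feit and N.~J.~Fine, \emph{Pairs of commuting matrices over a finite field}, Duke Math. J. \textbf{27} (1960).

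\bibitem{GS} L.~Göttsche and W.~Soergel, \emph{Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces}, Math. Ann. \textbf{296} (1993).

\bibitem{Jel} J.~Jelisiejew, \emph{Pathologies on the Hilbert scheme of points}, Invent. Math. \textbf{220} (2020).

\bibitem{JKMRS} S.~Jindal, A.~Kaushik, S.~Monavari, A.~T.~Ricolfi and S.~Schlegel Mejia, \emph{Purity and Quot schemes on surfaces}, arXiv:2611.37716.

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Persistent homology and microlocal sheaf theory}, J. Appl. Comput. Topol. \textbf{2} (2018).

\bibitem{Kir} F.~Kirwan, \emph{Intersection homology and torus actions}, J. Amer. Math. Soc. \textbf{1} (1988).

\bibitem{Kuz} A.~Kuznetsov, \emph{Hochschild homology and semiorthogonal decompositions}, arXiv:0904.4330.

\bibitem{LV} S.~H.~Lee and R.~Vakil, \emph{Mnëv--Sturmfels universality for schemes}, arXiv:1202.3934.

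\bibitem{Lun} V.~Lunts, \emph{Categorical resolution of singularities}, J. Algebra \textbf{323} (2010).

\bibitem{LS} V.~Lunts and O.~Schnürer, \emph{Smoothness of equivariant derived categories}, Proc. Lond. Math. Soc. \textbf{108} (2014).

\bibitem{Mn} N.~E.~Mnëv, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. \textbf{1346}, Springer, 1988.

\bibitem{MT} T.~S.~Motzkin and O.~Taussky, \emph{Pairs of matrices with property L, II}, Trans. Amer. Math. Soc. \textbf{80} (1955).

\bibitem{Moz} S.~Mozgovoy, \emph{Motivic classes of Quot-schemes on surfaces}, arXiv:1911.07561.

\bibitem{Ric} R.~W.~Richardson, \emph{Commuting varieties of semisimple Lie algebras and algebraic groups}, Compositio Math. \textbf{38} (1979).

\bibitem{Sai} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990).

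\bibitem{Sch} R.~F.~Schmiermann, \emph{Murphy's law on a fixed locus of the Quot scheme}, arXiv:2307.16272.

\bibitem{Vak} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006).

\bibitem{Web} A.~Weber, \emph{Pure homology of algebraic varieties}, Topology \textbf{43} (2004).

\end{thebibliography}

\end{document}
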